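# A short proof of the minimax rate for sparse linear functionals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xie and Huang determined the minimax squared error for estimating an arbitrary linear functional of an $s$-sparse vector in symmetric sub-Weibull noise. Their lower bound reduces estimation to testing and uses three priors for three parameter regimes. We prove the same theorem with no prior, no testing and no division into regimes. A greedy walk of fewer than $s$ steps reaches a sparse vector at which no single step lowers the bias of a given estimator by much. One application of the Cauchy–Schwarz inequality at that vector gives the lower bound. The proof is self-contained and its constants are explicit.

## 1. The theorem

We observe
$$y_j=\theta_j+\sigma\xi_j,\qquad j=1,\dots,d,$$
and estimate $L(\theta)=\sum_j\eta_j\theta_j$. The noise level $\sigma>0$ and the loadings $\eta_j\neq0$ are known. The vector $\theta$ lies in the set $\Theta_s$ of vectors with at most $s$ nonzero coordinates, where $s\in\{1,\dots,d\}$.

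For $\alpha,\tau>0$, let $\mathcal G_{\alpha,\tau}^{\otimes}$ be the set of noise laws under which the $\xi_j$ are independent, symmetric, of variance one, and satisfy
$$\mathbb P(|\xi_j|\ge t)\le 2e^{-2(t/\tau)^\alpha}\qquad\text{for all }t\ge0 .$$
The maximal risk of an estimator $T=T(y)$ is
$$R(T)=\sup_{\theta\in\Theta_s}\ \sup_{P\in\mathcal G_{\alpha,\tau}^{\otimes}}\mathbb E_{\theta,P}\,(T-L(\theta))^2 .$$

Write $a_j=|\eta_j|$, and let $\beta$ be the unique real solution of
$$\phi(\beta):=\frac{\sum_j a_je^{-\beta/a_j^\alpha}}{\big(\sum_j a_j^2e^{-\beta/a_j^\alpha}\big)^{1/2}}=\frac s2 .\tag{1}$$
Existence and uniqueness are checked in Section 3.3. With $\beta_+=\max(\beta,0)$, put
$$\lambda=\beta_+^{1/\alpha},\qquad w_j=e^{-(\lambda/a_j)^\alpha},\qquad \nu=\Big(\sum_j a_j^2w_j\Big)^{1/2},$$
and define the estimator
$$\hat L_s=\sum_{j:\,a_j\ge\lambda}\eta_jy_j+\sum_{j:\,a_j<\lambda}\eta_jy_j\,\mathbf 1\{|\eta_jy_j|>\sigma\tau\lambda\}.$$

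**Theorem** (Xie and Huang [1, Theorem 1]).

1. *For every $\alpha>0$ there are $c,\tau_\alpha>0$, depending only on $\alpha$, such that for all $\tau\ge\tau_\alpha$ and every estimator $T$,*
$$R(T)\ge c\,\sigma^2(\lambda s+\nu)^2 .$$
2. *For all $\alpha,\tau>0$ there is $C$, depending only on $\alpha$ and $\tau$, such that*
$$R(\hat L_s)\le C\,\sigma^2(\lambda s+\nu)^2 .$$

In [1], our $\lambda$ is called $\lambda_o$, and $(\lambda s+\nu)^2$ is called $\Phi_{\rm o}(s;\eta)$.

## 2. Previous work and what is new

For Gaussian noise and $\eta_j\equiv1$, Cai and Low [2] found the rate up to a logarithmic factor in a sparse regime. Collier, Comminges and Tsybakov [3] then obtained the sharp rate $\sigma^2s^2\log(1+d/s^2)$ for all $s$.

The general theorem is due to Xie and Huang, and theirs is the only proof of it that I know. The difficulty is the lower bound. They derive it from the method of two fuzzy hypotheses [5, Theorem 2.15], in three regimes [1, Section 8.2 and Appendix C.4].

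- When $s$ and $(\lambda s+\nu)/\max_j a_j$ are both large, they use a prior with independent coordinates, following Chhor, Mukherjee and Sen [4]. They prove concentration of the support size and of $L(\theta)$, and bound the $\chi^2$-divergence of the mixture.
- When $\lambda s+\nu\lesssim\max_j a_j$, they use two points and a continuity argument for the Hellinger distance.
- When $s$ is bounded, they make a further reduction, use a prior with one randomly placed spike, and compute a second mixture divergence.

They also need a $\chi^2$ bound for shifts of the noise, which they prove separately for $\alpha\le1$ and $\alpha>1$ [1, Appendix C.2].

**What is new** is the proof of the lower bound. The lemma in Section 3.1 replaces the testing theorem, the three priors, both concentration estimates, both mixture computations and the continuity argument. We apply it once, with one choice of parameters for all $s$, $\eta$ and $\alpha$. This gives the same $\tau_\alpha$ as in [1], with an explicit $c$.

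**What is borrowed.** Bounding a minimax risk by applying an information inequality where the bias varies slowly is a classical idea; see Hodges and Lehmann [6] and Brown and Low [7]. Low [8] iterates $\chi^2$ bounds for the same purpose. The Cauchy–Schwarz step below is the multipoint Hammersley–Chapman–Robbins, or Barankin, argument [9–11]. Bounds of this type have been applied to sparse vectors, for unbiased estimation in [12] and for bias–variance trade-offs in [13]. Our contribution is to choose the base point by a greedy walk, and to show that its $d$ one-coordinate perturbations already give the sharp rate.

The noise density and the weights $p_j$ below come from [1]. The monotonicity of $\phi$ and the upper bound are proved by condensed versions of the arguments there. No result from any of these papers is assumed.

## 3. The lower bound

### 3.1 A Chapman–Robbins inequality for sparse vectors

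Let $f$ be a positive probability density on $\mathbb R$, and put
$$\chi^2(h)=\int\frac{f(x-h)^2}{f(x)}\,dx-1 .$$

**Lemma.** *Let $y=\theta+X$, where $X_1,\dots,X_d$ are independent with density $f$. Let $0\le r<\infty$, and suppose that $\mathbb E_\theta(T-L(\theta))^2\le r^2$ for all $\theta\in\Theta_s$. Then, for all $p_j\ge0$ and all real $h_j$ with $\chi^2(h_j)<\infty$,*
$$\sum_j p_j\Big(\eta_jh_j-\frac{2r}{s}\Big)\le r\Big(\sum_j p_j^2\,\chi^2(h_j)\Big)^{1/2}.\tag{2}$$

*Proof.* Let $b(\theta)=L(\theta)-\mathbb E_\theta T$, so that $|b|\le r$ on $\Theta_s$. Let $e_1,\dots,e_d$ be the standard basis.

Start at $\theta=0$. As long as some step $\theta\mapsto\theta+h_je_j$ increases $b$ by more than $2r/s$, take such a step. An index $j$ may be used more than once. After $k$ steps we are in $\Theta_k$. We cannot take $s$ steps, since $b$ would then differ by more than $2r$ at two points of $\Theta_s$.

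So the walk stops at some $\theta\in\Theta_{s-1}$ with $b(\theta+h_je_j)-b(\theta)\le 2r/s$ for every $j$. That is,
$$\eta_jh_j-\frac{2r}{s}\ \le\ \mathbb E_{\theta+h_je_j}T-\mathbb E_\theta T\ =\ \mathbb E\big[(T(\theta+X)-L(\theta))\,Z_j\big],$$
where $Z_j=f(X_j-h_j)/f(X_j)-1$. The equality holds because $1+Z_j$ is the likelihood ratio of $\theta+h_je_j$ to $\theta$, and $\mathbb EZ_j=0$.

Multiply by $p_j$ and sum over $j$. The $Z_j$ are independent and centered, with variances $\chi^2(h_j)$, so
$$\mathbb E\Big(\sum_jp_jZ_j\Big)^2=\sum_jp_j^2\chi^2(h_j).$$
The Cauchy–Schwarz inequality now gives (2). ∎

### 3.2 The noise

Take $f(x)\propto e^{-|x|^\alpha}$, and let $v$ be the standard deviation of $X_1\sim f$. Rescaling the variable of integration gives
$$\mathbb E\,e^{\kappa|X_1|^\alpha}=(1-\kappa)^{-1/\alpha}\qquad(\kappa<1).\tag{3}$$
For $\kappa=1-2^{-\alpha}$ the right side is $2$, so Markov's inequality gives $\mathbb P(|X_1|/v\ge t)\le2e^{-\kappa(vt)^\alpha}$. Hence the law of $X/v$ belongs to $\mathcal G_{\alpha,\tau}^{\otimes}$ whenever
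$$\tau\ge\tau_\alpha:=\frac1v\Big(\frac{2}{1-2^{-\alpha}}\Big)^{1/\alpha}.$$

Let $\varepsilon=1-(2/3)^{1/\alpha}\in(0,1)$. For real $x$ and $u$, the point $x+\varepsilon u$ is a convex combination of $x/(1-\varepsilon)$ and $u$. Therefore
$$|x+\varepsilon u|^\alpha\le\max\Big\{\Big|\frac{x}{1-\varepsilon}\Big|^\alpha,\ |u|^\alpha\Big\}\le\tfrac32|x|^\alpha+|u|^\alpha .$$
Using (3) with $\kappa=1/2$, we get
$$1+\chi^2(\varepsilon u)=\int\frac{f(x)^2}{f(x+\varepsilon u)}\,dx=\mathbb E\,e^{|X_1+\varepsilon u|^\alpha-|X_1|^\alpha}\le2^{1/\alpha}e^{|u|^\alpha}.\tag{4}$$

### 3.3 The weights

We first check that (1) has a unique solution. As functions of $\beta$, let
$$q_j=a_je^{-\beta/a_j^\alpha},\qquad Q=\sum_jq_j,\qquad m=\frac1Q\sum_ja_jq_j,$$
so that $\phi^2=Q/m$. The function $Q$ decreases strictly from $\infty$ to $0$. The weighted mean $m$ lies between $\min_ja_j$ and $\max_ja_j$, and
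$$m'=Q^{-2}\sum_{i<j}q_iq_j\,(a_i-a_j)(a_j^{-\alpha}-a_i^{-\alpha})\ge0 .$$
So the continuous function $\phi$ decreases strictly from $\infty$ to $0$, and (1) has a unique solution $\beta$. It also follows that $\phi(\beta_+)\le s/2$, with equality if $\lambda>0$.

Now put $p_j=a_jw_j/\nu$. Then $\sum_jp_j=\phi(\beta_+)$, and the definition of $\nu$ gives
$$\sum_jp_j\le\frac s2,\qquad \sum_jp_j(a_j+2\lambda)=\nu+\lambda s,\qquad \sum_j\frac{p_j^2}{w_j}=1 .\tag{5}$$

### 3.4 Proof of part 1

Multiplying $y$, $\theta$ and $T$ by $v/\sigma$, we may assume $\sigma=v$. We may also assume that $r=R(T)^{1/2}$ is finite. Since $\tau\ge\tau_\alpha$, the noise $\xi=X/v$ is allowed. For this noise $y=\theta+X$, so the lemma applies.

Use the weights $p_j$ above and the shifts
$$h_j=\varepsilon\,\frac{a_j+2\lambda}{3\eta_j}.$$
Since $|h_j|/\varepsilon\le\max(1,\lambda/a_j)$, we have $|h_j/\varepsilon|^\alpha\le1+(\lambda/a_j)^\alpha$. So (4) gives
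$$\chi^2(h_j)\le K^2/w_j,\qquad\text{where }K=(2^{1/\alpha}e)^{1/2}.$$
Substituting this and (5) into (2) yields
$$\frac\varepsilon3(\nu+\lambda s)-r\le Kr .$$
This is part 1, with
$$c=\Big(\frac{\varepsilon}{3v(1+K)}\Big)^2.\qquad ∎$$

## 4. The upper bound

By scaling, assume $\sigma=1$. Fix $\theta\in\Theta_s$ and a noise law in $\mathcal G^{\otimes}_{\alpha,\tau}$. The tail condition gives
$$\mathbb E\xi_j^4\le M:=\int_0^\infty8t^3e^{-2(t/\tau)^\alpha}\,dt<\infty .$$
Put $C=\max\{(1+\tau)^2,\ e,\ \sqrt{2M}\}$, and write $\|U\|=(\mathbb EU^2)^{1/2}$.

Let $D_j$ be the $j$th summand of $\hat L_s$ minus $\eta_j\theta_j$, so that $\hat L_s-L(\theta)=\sum_jD_j$. Let $S=\{j:a_j<\lambda,\ \theta_j\ne0\}$, which has at most $s$ elements.

For $j\in S$,
$$D_j=\eta_j\xi_j-\eta_jy_j\mathbf 1\{|\eta_jy_j|\le\tau\lambda\},$$
so $\|D_j\|\le a_j+\tau\lambda\le\sqrt C\,\lambda$.

For $j\notin S$, we claim that $\mathbb ED_j^2\le Ca_j^2w_j$. If $a_j\ge\lambda$, this holds because $D_j=\eta_j\xi_j$ and $w_j\ge1/e$. Otherwise $\theta_j=0$ and $D_j=\eta_j\xi_j\mathbf 1\{|\xi_j|>\tau\lambda/a_j\}$. The Cauchy–Schwarz inequality and the tail condition then give
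$$\mathbb ED_j^2\le a_j^2\sqrt{M\,\mathbb P(|\xi_j|>\tau\lambda/a_j)}\le\sqrt{2M}\,a_j^2w_j .$$

Each $D_j$ with $j\notin S$ is an odd function of $\xi_j$, so these variables are independent and centered. Therefore
$$\|\hat L_s-L(\theta)\|\le\sum_{j\in S}\|D_j\|+\Big(\sum_{j\notin S}\mathbb ED_j^2\Big)^{1/2}\le\sqrt C\,(\lambda s+\nu).$$
This proves part 2 and completes the proof of the theorem. ∎

## 5. Remarks

**Why the regimes disappear.** In the testing argument, the prior must put enough mass on vectors that are $s$-sparse and have $L(\theta)$ large. The concentration estimates used for this break down when $s$ is small or one loading dominates, and those are the two extra regimes of [1]. The walk never leaves $\Theta_s$, and (2) uses only a weighted sum of the increments $\eta_jh_j$. Nothing needs to concentrate.

**Equal loadings.** For standard Gaussian noise, $\chi^2(h)=e^{h^2}-1$. With $\sigma=1$ and $\eta_j\equiv1$, take $p_j=1/d$ and $h_j=h=\sqrt{\log(1+d/s^2)}$. Then (2) reads $h-2r/s\le r/s$, that is,
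$$r^2\ge\tfrac19\,s^2\log(1+d/s^2)\qquad(1\le s\le d).$$
This is the lower bound of [3, Theorem 1].

**Scope.** The lemma uses squared loss, which is the loss in the theorem. The separate results of [1] on testing, adaptation, unknown variance and asymmetric noise are not treated here.
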